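\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\con}{\mathfrak c}
\newcommand{\FF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\ult}{\mathrm{ULT}}
\newcommand{\clop}{\mathrm{Clop}}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[Weak$^*$ separability of $C(K)^*$ and of its unit ball]
{A short proof that weak$^*$ separability of $C(K)^*$
does not pass to its unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez constructed in ZFC a compact space $K$ for
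which $C(K)^*$ is $w^*$-separable while $B_{C(K)^*}$ is not. We give a short
and elementary proof of their theorem. The first property comes from the
continuity of an integral with respect to a parameter, and the second from
Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $C(K)$ denote the Banach space of real continuous functions on a compact
Hausdorff space $K$. We are concerned with three separability conditions on
its dual:
\begin{itemize}
\item[(a)] the set $P(K)$ of Radon probabilities on $K$ is $w^*$-separable;
\item[(b)] the closed unit ball $B_{C(K)^*}$ is $w^*$-separable;
\item[(c)] the whole space $C(K)^*$ is $w^*$-separable.
\end{itemize}
They are related by
\begin{center}
(a) $\Longleftrightarrow$ (b) $\Longrightarrow$ (c).
\end{center}
Talagrand \cite{Ta80} showed under CH that the last arrow cannot be reversed.
Avil\'es, Plebanek and Rodr\'iguez \cite[Theorem~2.1]{APR} obtained a
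counterexample in ZFC, building on a method of D\v zamonja and Plebanek
\cite{DP}. As far as we know, theirs has been the only proof in ZFC.

The space of \cite{APR} is the Stone space of a subalgebra of a countable power
of a measure algebra. Condition (c) is verified there by describing the
ultrafilters and the basic clopen sets, and then estimating an integral over a
system of neighbourhoods. The failure of (b) is deduced from three further
results: Rosenthal's theorem that $L^\infty(\nu)^*$ is not $w^*$-separable when
$L^1(\nu)$ is nonseparable \cite{Ro}, the M\"agerl--Namioka criterion for (a)
\cite{MN}, and an extension theorem for measures on Boolean algebras.

In Section~\ref{example} we prove the same theorem by means of two short lemmas
(see Theorem~\ref{main}). For (c), we use a family of measures that depends
continuously on a parameter in a separable space. At a suitable value of the
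parameter the integral can be computed exactly, so no estimates are needed. For
the failure of (b), a direct application of Chebyshev's inequality replaces all
three results above, and the equivalence of (a) and (b) is not used either.
Section~\ref{further} confirms that our space and measures are exactly those
of \cite{APR}, and records a more general form of the first lemma.

The example itself is due to the authors of \cite{APR}. So are its description
by centered families, the measures $\mu_T$ (which they use to study
measurability of the norm), and the idea of choosing a smallest finite set at
which a function is nonzero; see Lemmas~2.3 and~3.3 and the proof of
Theorem~2.1 in \cite{APR}. The counting step in our Lemma~\ref{small} is the one
familiar from Kelley's intersection numbers \cite{Ke}, which also underlie
\cite{MN}. None of the results of these papers is used in our proofs.

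\subsection*{Terminology}

We put $\N=\{1,2,\dots\}$. The power set $\cP(I)$ is identified with the compact
space $\{0,1\}^I$. It is separable when $|I|\le\con$, by the
Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}.

For a Boolean algebra $\algb$ we write $\algb^+=\algb\sm\{\0\}$. A set
$X\sub\algb^+$ is \emph{centered} if $\bigcap s\ne\0$ for all finite $s\sub X$,
where $\bigcap\emptyset=\1$. The Stone space $\ult(\algb)$ is the subspace of
$\cP(\algb^+)$ formed by the ultrafilters. Its clopen sets are the sets
$\widehat b=\{\FF\in\ult(\algb):b\in\FF\}$, $b\in\algb$. A probability $\lambda$
on $\algb$ is identified with the Radon probability on $\ult(\algb)$ that gives
each $\widehat b$ the mass $\lambda(b)$.

\section{The example}\label{example}

Let $\omega_1\le\kappa\le\con$, and let $(\algb,\lambda)$ be the measure algebra
of the usual product probability on $\{0,1\}^\kappa$. The first $\omega_1$
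coordinates give stochastically independent elements $a_\alpha\in\algb$,
$\alpha<\omega_1$, of measure $1/2$. Since $|\algb|\le\kappa^{\omega}=\con$, we
may fix a dense sequence $(T_n)_{n\in\N}$ in $\cP(\algb^+)$. Put
\[
   K:=\{X\sub\algb^+: X\text{ is centered}\}.
\]
A set belongs to $K$ if and only if all its finite subsets do. Hence $K$ is
compact, it is closed under taking subsets, and its finite members form a dense
subset. For $T\sub\algb^+$ define $\mu_T\in P(K)$ by
\[
   \mu_T(f):=\int_{\ult(\algb)}f(T\cap\FF)\,d\lambda(\FF),\qquad f\in C(K),
\]
and write $\mu_n:=\mu_{T_n}$. Our goal is the following result.

\begin{theo}[Avil\'es, Plebanek and Rodr\'iguez]\label{main}
The measures $\mu_n$, $n\in\N$, separate the points of $C(K)$, and hence
$C(K)^*$ is $w^*$-separable. The ball $B_{C(K)^*}$ is not $w^*$-separable.
\end{theo}

Each half of the theorem rests on one lemma.

\begin{lem}\label{separate}
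If $f\in C(K)$ is nonzero, then $T\mapsto\mu_T(f)$ is a nonzero continuous
function on $\cP(\algb^+)$.
\end{lem}

\begin{proof}
The function $(T,\FF)\mapsto f(T\cap\FF)$ is continuous on the compact space
$\cP(\algb^+)\times\ult(\algb)$. So $T\mapsto f(T\cap\,\cdot\,)$ is norm
continuous as a map into $C(\ult(\algb))$, and $T\mapsto\mu_T(f)$ is continuous.

Choose a finite $s\in K$ of least cardinality with $f(s)\ne0$. Then
$f(s\cap\FF)$ equals $f(s)$ if $s\sub\FF$, and $0$ otherwise. Therefore
\begin{equation}\label{exact}
   \mu_s(f)=f(s)\,\lambda\Bigl(\bigcap s\Bigr)\ne0.
\end{equation}
\end{proof}

For $b\in\algb^+$, let $e_b\in C(K)$ be the characteristic function of the
clopen set $\{X\in K:b\in X\}$.

\begin{lem}\label{small}
Let $\nu\in B_{C(K)^*}$ and $\eps>0$. For all but finitely many
$\alpha<\omega_1$ there is $d\in\algb$ with $\lambda(d)\le\eps$ such that
\[
   \nu(e_b)\le 2/3\quad\text{for every nonzero }b\sub a_\alpha\sm d.
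\]
\end{lem}

\begin{proof}
Otherwise there is a finite set $F$ of $m\ge9/\eps$ indices $\alpha$ for which
no such $d$ exists. Let $d\in\algb$ be the event that more than $2m/3$ of the
events $a_\alpha$, $\alpha\in F$, occur. The number that occur has mean $m/2$
and variance $m/4$, so Chebyshev's inequality gives
\[
   \lambda(d)\le\frac{m/4}{(m/6)^2}=\frac9m\le\eps.
\]
Thus for each $\alpha\in F$ there is a nonzero $b_\alpha\sub a_\alpha\sm d$ with
$\nu(e_{b_\alpha})>2/3$. Summing over $\alpha$, we get
$\|\sum_{\alpha\in F}e_{b_\alpha}\|>2m/3$. This means that some $X\in K$
contains $b_\alpha$ for more than $2m/3$ indices $\alpha\in F$. The intersection
of these $b_\alpha$ is contained in $d$, by the definition of $d$, and is also
disjoint from $d$. So it is $\0$, which is impossible because $X$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in C(K)$ be nonzero. Since $(T_n)$ is dense, Lemma~\ref{separate} gives
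$n$ with $\mu_n(f)\ne0$. So the $\mu_n$ separate the points of $C(K)$, and by
the Hahn--Banach theorem their rational linear combinations are $w^*$-dense in
$C(K)^*$.

Now let $(\nu_n)_{n\in\N}$ be any sequence in $B_{C(K)^*}$. Apply
Lemma~\ref{small} to each $\nu_n$ with $\eps=4^{-n}$. Only countably many indices
are excluded altogether, so a single $\alpha<\omega_1$ works for all $n$. Let
$d_n$ be the corresponding elements of $\algb$ and put
\[
   b:=a_\alpha\sm\bigcup_{n\in\N}d_n.
\]
Then $\lambda(b)\ge1/2-1/3>0$ and $\nu_n(e_b)\le2/3$ for all $n$. On the other
hand, the Dirac measure at the point $\{b\}\in K$ takes the value $1$ at $e_b$.
Hence $(\nu_n)$ is not $w^*$-dense in $B_{C(K)^*}$.
\end{proof}

\section{Further properties of the example}\label{further}

\subsection{The Boolean description}

The construction in \cite{APR} starts from a family $\{N_b:b\in\algb^+\}$ of
subsets of $\N$ which is independent, that is,
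$\bigcap_{b\in s}N_b\sm\bigcup_{b\in t}N_b\ne\emptyset$ for all disjoint finite
$s,t\sub\algb^+$. This says precisely that the sets
$T_n:=\{b\in\algb^+:n\in N_b\}$ are dense in $\cP(\algb^+)$, so we may use them
in Section~\ref{example}.

Let $G_b\in\algb^\N$ be the sequence equal to $b$ on $N_b$ and to $\0$
elsewhere, and let $\alg\sub\algb^\N$ be the algebra generated by all the $G_b$.
Theorem~2.1 of \cite{APR} is stated for the space $\ult(\alg)$ and the measures
$c\mapsto\lambda(c(n))$ on $\alg$. By the next proposition and Stone duality,
it is the same statement as Theorem~\ref{main}.

\begin{pro}
There is an isomorphism $h$ from the algebra $\clop(K)$ of clopen subsets of $K$
onto $\alg$ such that $\mu_n(U)=\lambda(h(U)(n))$ for all $U\in\clop(K)$ and
$n\in\N$.
\end{pro}

\begin{proof}
Let $h(U)(n)$ be the element of $\algb$ that corresponds to the clopen set
$\{\FF\in\ult(\algb):T_n\cap\FF\in U\}$. This defines a homomorphism
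$h:\clop(K)\to\algb^\N$ satisfying the stated formula. If $h(U)=\0$, then
$\mu_n(U)=0$ for all $n$, so $U=\emptyset$ by Theorem~\ref{main}. Finally, the
sets $\{X\in K:b\in X\}$ generate $\clop(K)$, and $h$ sends them to the
elements $G_b$. So the range of $h$ is $\alg$.
\end{proof}

\subsection{Other spaces closed under taking subsets}

The proof of Lemma~\ref{separate} uses very little about $\algb$. It applies in
particular to the compacta given by adequate families in the sense of
Talagrand \cite{Ta79}.

\begin{remark}
Let $|I|\le\con$, and let $L\sub\cP(I)$ be nonempty, compact and closed under
taking subsets. If $L$ carries a strictly positive Radon probability $\mu$, then
$C(L)^*$ is $w^*$-separable.

Indeed, put $\mu_T(f):=\int_L f(T\cap X)\,d\mu(X)$ for $T\sub I$. The proof of
Lemma~\ref{separate} goes through with \eqref{exact} replaced by
\[
   \mu_s(f)=f(s)\,\mu(\{X\in L:s\sub X\}).
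\]
The last factor is positive because the set is open and contains $s$. So the
measures $\mu_T$, with $T$ in a countable dense subset of $\cP(I)$, separate the
points of $C(L)$.
\end{remark}

\end{document}
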